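\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Tangle Solutions for Integrases]{A Short Proof of the Classification of
Tangle Solutions for Integrase Proteins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\oc}{O_c}
\newcommand{\of}{O_f^k}
\newcommand{\wt}{\widetilde}

\begin{document}
\maketitle

\section*{Abstract}

Buck and Verjovsky Marcotte showed that the tangle equations for an Integrase
protein have three classes of solutions, with one possible exception for
inverted repeats. We give a short proof of their theorem. One lemma about annuli
and a counting argument show that the tangle constrained by the protein is
always integral. This replaces their analysis of twenty-four cases, and the
three classes are then read off from the equation $|ay+bx|=1$.

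\section{Introduction}

A protein of the Integrase family, such as Flp, cuts and rejoins an unknotted
DNA circle and releases a torus knot or link. The problem considered here is to
recover, from the list of products, the shape of the DNA on which the protein
acted.

In the tangle model of Ernst and Sumners \cite{ES}, the protein replaces a
tangle $P$ by a tangle $R$. The rest of the molecule consists of a constrained
tangle $\oc$ and a free tangle $\of$, and only the free tangle varies from one
product to another. Buck and Verjovsky Marcotte \cite{BV1} studied the resulting
equations
\begin{align*}
\text{Before:}\qquad & N(\of+\oc+P)=b(1,1),\\
\text{After:}\qquad  & N(\of+\oc+R)=b(p_k,1),
\end{align*}
for $k\in\{0,1,2,3,4\}$, where $p_k=2k$ in the \emph{direct} case and $p_k=2k+1$
in the \emph{inverted} case. Here $N$ is numerator closure and $b(p,1)$ is the
$(2,p)$ torus knot or link. We write $O^k=\of+\oc$, and prove their main theorem
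in the following form.

\begin{THM}\label{main}
In every solution of either system, $P$ is rational and $\oc$ is integral. The
solutions in which every $\of$ is rational fall into three classes, each of
which occurs for both systems:
\begin{enumerate}
\item[1.] $P=(\infty)$, and every $\of$ is integral.
\item[2.] $P$ is integral. The tangle $\of$ is $(\infty)$ for at most one $k$
and integral for at most two. Every other $\of$ is strictly rational, and is a
vertical tangle or the sum of a vertical and a horizontal tangle.
\item[3.] $P$ is strictly rational. The tangle $\of$ is integral for at most one
$k$, and every other $\of$ is strictly rational.
\end{enumerate}
The direct system has no further solutions.

In any further solution of the inverted system, some $\of$ is prime. For each
such $k$, the double branched cover of $O^k$ is the complement of a hyperbolic
knot or, if $k=2$, possibly of the trefoil. If $P$ is integral, those $\of$
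which are not prime satisfy the restrictions of class~2.
\end{THM}

This is slightly stronger than \cite[Theorem~1]{BV1}, whose exception also
allows $\oc$ to be prime. The words ``prime otherwise'' at the end of that
theorem are to be read as ``strictly rational or prime otherwise'', as in
\cite[Section~7]{BV1}. The example in Section~\ref{s:inverted} shows that this
reading is necessary.

The proof in \cite{BV1} sorts the triples $(P,\oc,\of)$ into twenty-four types
and treats them in turn, using Simon's theorem on annuli in knot complements,
Bing and Martin's theorem on composite knots, and Quach's theorem on sums of
tangles. It also needs the rationality of $R$. The sequel \cite{BV2} takes that
analysis as its starting point. For $k\le3$, it adds a result from monopole
Floer homology \cite{KMOS} to determine the exceptional solutions, and
concludes that $\oc$ is integral in these too.

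We reverse the order, and prove that $\oc$ is integral before classifying
anything. If it were not, three of the free tangles would be integral, and a
nonconstant linear function would take values in $\{1,-1\}$ at three different
integers. We need neither the three theorems just named, nor the rationality of
$R$, nor Floer homology. We do rely, as \cite{BV1} does, on classical results
about surgery on knots in $S^3$, which are stated in Theorem~\ref{quoted}. No
result of \cite{BV1} or \cite{BV2} is assumed. We also supply a step missing
from \cite{BV1}, namely the bound in class~3 when $P$ has denominator~$2$.

Section~\ref{s:tangles} fixes notation and lists the results we quote, and
Section~\ref{s:model} exhibits the three classes. Section~\ref{s:rational}
translates the surgery results into statements about tangles.
Section~\ref{s:integral} contains the counting argument, and
Section~\ref{s:free} completes the proof. The last two sections comment on the
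inverted exception.

\section{Tangles and Their Double Branched Covers}\label{s:tangles}

A \emph{tangle} is a $3$-ball containing two disjoint properly embedded arcs
with four fixed endpoints, taken up to isotopy rel boundary. Rational tangles
$(a/b)$ are classified by their fractions \cite{Con}, which we write in lowest
terms with $b\ge0$ and $\infty=1/0$. The tangle $(a/b)$ is \emph{integral} (or
\emph{horizontal}) if $b=1$, \emph{strictly rational} if $b\ge2$, and
\emph{vertical} if $b\ge2$ and $a=\pm1$. A tangle that is neither rational nor
locally knotted is \emph{prime}.

We have $N(A+B)=N(B+A)$ and $(a/b)+(n)=(n)+(a/b)=(a/b+n)$. Adding an integral
tangle $(n)$ to any tangle preserves its homeomorphism type, and is undone by
adding $(-n)$. The link $N((a/b)+(x/y))$ is a four-plat of determinant $|ay+bx|$
\cite{ES}, so
\begin{equation}\label{det}
N\bigl((a/b)+(x/y)\bigr)=b(1,1)\quad\Longleftrightarrow\quad |ay+bx|=1 .
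\end{equation}
The four-plat $b(p,q)=N((p/q))$ depends only on $p$ and $q \bmod p$. Its double
branched cover is $L(p,q)$, where $L(1,1)=S^3$ and $L(0,1)=S^2\times S^1$. We
ignore the orientations of these manifolds, so each product may have either
handedness. Thus $L(p,q)\cong L(p,1)$ exactly when $q\equiv\pm1\pmod p$.

The double branched cover $\wt T$ of a tangle $T$ has torus boundary. It is a
solid torus exactly when $T$ is rational, and its boundary is incompressible
when $T$ is prime \cite{Lic}. The meridians of the covers of $(a/b)$ and $(c/d)$
have intersection number $|ad-bc|$, the \emph{distance} between the tangles. If
$X$ is rational and $N(T+X)$ is the unknot, then $\wt T$ is the complement in
$S^3$ of the core of $\wt X$. The covering involution reverses this core, which
is therefore a \emph{strongly invertible} knot \cite{Mon}. (Knot complements are
taken to be compact.)

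A nontrivial knot is a torus knot, a satellite knot or a hyperbolic knot
\cite{Thu}. We quote the following facts about surgery.

\begin{thm}\label{quoted}
Let $M$ be obtained by $r/s$ surgery, $s\ge1$, on a nontrivial knot $K$ in
$S^3$.
\begin{enumerate}
\item[($i$)] $M$ is neither $S^3$ \cite{GL} nor $S^2\times S^1$ \cite{Gab}.
\item[($ii$)] If $K$ is strongly invertible, then $M$ is not $L(2j,1)$ for any
$j\ge1$ \cite{HS}.
\item[($iii$)] If $K$ is a satellite knot and $M$ is a lens space, then
$|r|\ge23$ \cite{BL}.
\item[($iv$)] If $K$ is the torus knot $T_{(m,n)}$, $m>n\ge2$, and $M$ is a lens
space, then $r=smn\pm1$ and $M\cong L(r,sn^2)$ \cite{Mos}.
\end{enumerate}
\end{thm}

Parts ($ii$)--($iv$) play the same role here as in \cite{BV1}. Part ($i$) takes
the place of the rationality theorem which that paper quotes from \cite{ES}.

Finally, we use two facts about the signature $\sigma$ of an oriented link. A
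band move that respects orientations changes $\sigma$ by at most $1$
\cite[Lemma~7.1]{Mur}, and $\sigma(b(2k+1,1))=\pm2k$.

\section{The Model and Examples of Solutions}\label{s:model}

In any solution the five products are distinct. Hence the five tangles $O^k$ are
distinct, the five tangles $\of$ are distinct, and $P\ne R$. Since the substrate
$N(O^k+P)$ is a knot, the sum $O^k$ contains no closed loop. None of $P$, $R$,
$\oc$, $\of$, $O^k$ is locally knotted, because each lies in an unknot or an
unlink.

One formula gives examples of all three classes, for both systems. For
$j\in\{0,1,2\}$, put
\begin{equation}\label{examples}
P=(1/j),\qquad R=\oc=(0),\qquad \of=\Bigl(\frac{p_k}{1-jp_k}\Bigr).
\end{equation}
The substrates are unknotted by \eqref{det}, and the products are
$b(p_k,1-jp_k)=b(p_k,1)$. The values $j=0,1,2$ give classes 1, 2 and 3
respectively.

\section{Rationality of $P$ and $O^k$}\label{s:rational}

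The passage from tangle equations to Dehn surgery follows \cite{Mon},
\cite{ES} and \cite[Sections~4 and~7]{BV1}. We state it once, in a form that
applies equally to $P$, to $O^k$ and to $\oc$.

\begin{lem}\label{surgery}
Let $T$ be a prime tangle, and let $X\ne Y$ be locally unknotted tangles with
\[
N(T+X)=b(1,1),\qquad N(T+Y)=b(p,1),\qquad 0\le p\le9 .
\]
Then $p\in\{3,5,7,9\}$, and $\wt T$ is the complement of a hyperbolic knot or,
if $p=5$, possibly of the trefoil.
\end{lem}

\begin{proof}
If $X$ or $Y$ were prime, then $\partial\wt T$ would be incompressible on both
sides in $S^3$ or $L(p,1)$, and $\mathbb Z^2$ would embed in a cyclic group. So
$X$ and $Y$ are rational. Thus $\wt T$ is the complement of a nontrivial
strongly invertible knot $K$, and since $X\neq Y$, a nonmeridional surgery on
$K$ gives $L(p,1)$.

By Theorem~\ref{quoted}($i$)--($iii$), $p\in\{3,5,7,9\}$ and $K$ is not a
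satellite. If $K$ is not hyperbolic, it is $T_{(m,n)}$ up to mirror image, and
$p=smn\pm1\le9$. Then $s=1$, $n=2$, and $(m,p)$ is $(3,5)$, $(3,7)$ or $(5,9)$.
The surgery gives $L(p,4)$, so $4\equiv\pm1\pmod p$. This leaves only
$(m,p)=(3,5)$.
\end{proof}

From now on we fix a solution of one of the two systems.

\begin{thm}\label{rational}
The tangles $P$ and $O^0$ are rational, and in the direct case so is every
$O^k$. If $O^k$ is not rational, then it is prime, and $\wt{O^k}$ is the
complement of a hyperbolic knot or, if $k=2$, possibly of the trefoil.
\end{thm}

\begin{proof}
If $P$ were prime, then $(T,X,Y)=(P,O^0,O^1)$ would contradict
Lemma~\ref{surgery} with $p=1$. For the other statements, apply the lemma to
$(T,X,Y)=(O^k,P,R)$ with $p=p_k$.
\end{proof}

\section{Integrality of $\oc$}\label{s:integral}

The next lemma uses the familiar device of lifting the gluing disc of a sum to
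an annulus, as in \cite[Section~5]{BV1}. When the sum is rational, it is a form
of Quach's theorem \cite{Qua}.

\begin{lem}\label{annulus}
Let $T=A+B$ be a tangle such that $\wt T$ is a solid torus or a hyperbolic knot
complement. Then $T=(\infty)$, or one of $A$ and $B$ is integral.
\end{lem}

\begin{proof}
The gluing disc meets the arcs twice, so it lifts to an annulus $\wt D$ that
cuts $\wt T$ into $\wt A$ and $\wt B$. On the boundary of each of these three
covers, the curves $\partial\wt D$ have the slope of the meridian of
$\wt{(\infty)}$.

If $\wt D$ is compressible, this slope bounds a disc in $\wt T$. Then $\wt T$ is
a solid torus and $T=(\infty)$. Otherwise $\wt D$ is boundary parallel, as is
every incompressible annulus in a solid torus or a hyperbolic knot complement.
So one side, say $\wt A$, is a product $\wt D\times I$. This is a solid torus
whose meridian crosses the core of $\wt D$ once. Hence $A$ is rational and has
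distance $1$ from $(\infty)$, which means that $A$ is integral.
\end{proof}

\begin{thm}\label{integral}
The tangle $\oc$ is integral.
\end{thm}

\begin{proof}
Suppose not. By Theorem~\ref{rational} and Lemma~\ref{annulus},
\begin{equation}\label{either}
\text{for each }k\in\{0,1,3,4\},\quad O^k=(\infty)\ \text{ or }\ \of
\text{ is integral.}
\end{equation}
Write $P=(x/y)$. If $y=0$, then the rational tangle $O^0$ is integral by
\eqref{det}. By \eqref{either}, $O_f^0$ is an integral tangle $(n)$, and so
$\oc=(-n)+O^0$ is integral, contrary to assumption. Hence $y\ne0$.

At most one $O^k$ is $(\infty)$. So there are three values of $k$ for which
$O^k\ne(\infty)$ and $\of=(n_k)$, and the three integers $n_k$ are distinct.
Their substrate equations can be rewritten as
\[
N\bigl(\oc+(x/y+n_k)\bigr)=b(1,1).
\]
The tangles $(x/y+n_k)$ are distinct, so Lemma~\ref{surgery} with $p=1$ shows
that $\oc$ is rational, say $\oc=(u/v)$. Moreover $v\ne0$, since
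$(n_k)+\oc\ne(\infty)$. Now \eqref{det} gives
\[
uy+vx+vy\,n_k\in\{1,-1\}
\]
for three distinct integers $n_k$. As $vy\ne0$, this is impossible.
\end{proof}

\section{Restricting the Free Tangles}\label{s:free}

The substrate equation yields all the remaining restrictions but one. When
$P=(1/2)$, for example, it is satisfied by both $O^k=(0)$ and $O^k=(-1)$, a
possibility passed over in the proof of \cite[Theorem~6.7($i$)]{BV1}. To obtain
the bound in class~3 we must therefore use the products. We do so through the
signature, a standard obstruction to band moves in this subject (see for example
\cite{DIMS}).

\begin{lem}\label{consecutive}
If all five $O^k$ are rational, then no two of them are consecutive integral
tangles $(n)$ and $(n+1)$.
\end{lem}

\begin{proof}
The arcs of a tangle pair its endpoints in the same way as exactly one of $(0)$,
$(1)$ and $(\infty)$. The link $N(A+B)$ has two components if $A$ and $B$ have
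the same pairing, and one otherwise. Suppose that $(n)$ and $(n+1)$ both occur.
They have the pairings of $(0)$ and $(1)$, in some order. In the direct case
every $O^k$ has the pairing of $R$, a contradiction.

In the inverted case all substrates and products are knots, so $P=(x/y)$ and $R$
both have the pairing of $(\infty)$. So does the mirror image $P^*=(-x/y)$, and
hence $L=N(P^*+R)$ has two components. By \eqref{det}, each $O^k$ has distance
$1$ from $P^*$, so some homeomorphism of the ball carries $P^*$ and $O^k$ to
$(\infty)$ and $(0)$. Each product is therefore obtained from $L$ by one band
move. The band joins the two components, so it respects one of the two relative
orientations of $L$.

Let $\sigma_1$ and $\sigma_2$ be the signatures of $L$ with these two
orientations. At most four even integers lie within $1$ of $\sigma_1$ or
$\sigma_2$. But the products have five distinct even signatures, of absolute
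values $0,2,4,6,8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{rational} and~\ref{integral}, $P$ is rational and $\oc$ is
integral. Thus $\of$ is homeomorphic to $O^k$. Theorem~\ref{rational} now shows
that every $\of$ is rational in the direct case, and gives the stated
description of the nonrational $\of$ in the inverted case.

Write $\oc+P=(x/y)$, so that $y$ is also the denominator of $P$. Each rational
$\of=(a/b)$ satisfies
\[
ay+bx=\pm1
\]
by \eqref{det}. Recall that no tangle occurs as $\of$ for two values of $k$.
\begin{enumerate}
\item[1.] If $y=0$, then $x=1$, and so $b=1$.
\item[2.] If $y=1$, then $a=-bx\pm1$. For $b=0$ this is the single tangle
$(\infty)$. For $b=1$ it is one of the two tangles $(-x\pm1)$. For $b\ge2$ it is
the strictly rational tangle $(\pm1/b)+(-x)$. This holds whether or not other
free tangles are prime, so it also proves the last sentence of the theorem.
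\item[3.] If $y\ge2$, then $b\ne0$. If $(a)$ and $(a')$ are distinct integral
free tangles, then $|a-a'|\,y=2$, so $|a-a'|=1$. When every $\of$ is rational,
Lemma~\ref{consecutive} excludes this.
\end{enumerate}
All three classes occur by \eqref{examples}.
\end{proof}

\section{The Remaining Inverted Case}\label{s:inverted}

Nothing in this section is needed for Theorem~\ref{main}.

The trefoil exception does occur, as was found in \cite{BV2}. Take the inverted
solution \eqref{examples} with $j=1$, and replace $O_f^2$ by $(-1/3)+(-1/2)$.
The new substrate is $N((-1/3)+(1/2))$, which is unknotted by \eqref{det}. In
the new product, the columns of three and two half-twists join to form $b(5,1)$.
In particular $O_f^2\ne(\infty)$, so $O_f^2$ is not rational by
Lemma~\ref{annulus}. In this solution $P$ and $\oc$ are integral, $O_f^2$ is
prime, and $O_f^1$, $O_f^3$, $O_f^4$ are strictly rational.

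Although \cite[Theorem~1]{BV1} does not assert it, the bound of class~3 also
holds for the rational free tangles of an exceptional solution. Indeed, if some
$O^k$ is prime, the proof of Lemma~\ref{surgery} shows that $R$ is rational. Its
distance from $P$ is $1$, by that proof for the trefoil, and because a lens
space surgery on a hyperbolic knot is integral \cite{CGLS}. So $P$ and $R$ have
different pairings, whereas two consecutive integral $O^k$ would force both to
have the pairing of $(\infty)$.

\section{Conclusion and a Further Question}

The three classes have a single source. The protein yields more products than a
nonintegral $\oc$ would allow, and once $\oc$ is integral, the classes record
whether the denominator of $P$ is $0$, $1$ or larger.

The hyperbolic alternative in Theorem~\ref{main} is now known to be empty. This
is shown in \cite{BV2} for $k\le3$. For all five values of $k$ it follows from
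Baker's result that a lens space obtained by nontrivial surgery on a hyperbolic
knot has order at least $14$ \cite{Bak}, a bound raised to $18$ in a recent
preprint of Guo \cite{Guo}. These results rest on Floer homology. It would be
interesting to exclude the hyperbolic alternative by classical means, as
\cite{HS} does for direct repeats.

\end{document}
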